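\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\PSH}{{\rm PSH}}

\begin{document}

\title[Logarithmic poles and Monge-Amp\`ere volumes]{Logarithmic poles and Monge-Amp\`ere volumes on non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
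We show that Monge-Amp\`ere volumes are unbounded on every compact locally conformally K\"ahler manifold with potential of dimension $n\geq 3$, in particular on every Vaisman manifold of such dimension. Demailly's self-intersection inequality fails on these manifolds by a power: they carry quasi-plurisubharmonic functions with finite Lelong upper level sets whose Lelong numbers are not $p$-summable for any $p<2n-2$. We also prove that the bounded mass property is not invariant under holomorphic deformations. These results come from an explicit construction along a hypersurface which spirals onto a divisor.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

On a compact K\"ahler manifold the total mass of a Monge-Amp\`ere measure only depends on a cohomology class. This fact underlies Demailly's self-intersection inequality for Lelong numbers \cite{Dem92} and the mass concentration technique of Demailly-P\u{a}un \cite{DP04}.

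On a hermitian manifold the mass moves with the potential, and an upper bound is the natural substitute. Guedj-Lu \cite{GL22} and Boucksom-Guedj-Lu \cite{BGL} have shown that such a bound implies the conjectures of Demailly-P\u{a}un and Boucksom on the existence of K\"ahler currents. It has since become a standard hypothesis (see e.g. \cite{Li26,LMMW}). It holds on surfaces, on manifolds of the Fujiki class \cite{GL22}, and in the presence of a strongly pluripositive metric \cite{AGL23}. Whether it always holds was open until Xia-Zhang \cite{XZ26} disproved it on the Hopf threefold $(\C^3\setminus\{0\})/\langle z\mapsto e^{-1}z\rangle$.

Their example raises three questions. Which of the classical non-K\"ahler manifolds satisfy the bound? What remains of Demailly's inequality without it? Is it preserved when the complex structure varies? We settle the first one for locally conformally K\"ahler manifolds with potential, show that Demailly's inequality fails on them, and answer the third one negatively.

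\smallskip

Let $X$ be a compact complex manifold of dimension $n$ with a hermitian form $\omega$, and set
$$
v_+(\omega):=\sup\left\{\int_X(\omega+dd^c\f)^n \; : \; \f\in\PSH(X,\omega)\cap L^\infty(X)\right\}.
$$
One says that $X$ has the {\it bounded mass property} if $v_+(\omega)<+\infty$. This does not depend on $\omega$. Our first result is the following (see Theorem \ref{thm:hopf}):

\begin{thmA}
{\it A compact locally conformally K\"ahler manifold with potential has the bounded mass property if and only if its dimension is at most $2$.}
\end{thmA}

This class contains all Vaisman manifolds, and all submanifolds of linear Hopf manifolds, diagonal or not.

\smallskip

Assume for a moment that $\omega$ is K\"ahler. If the upper level sets of the Lelong numbers of $\f\in\PSH(X,\omega)$ are all finite, Demailly's inequality \cite{Dem92} reads
$$
\sum_{x\in X}\nu(\f,x)^n\leq\int_X\omega^n.
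$$
A function which is locally bounded away from finitely many poles of weight $c$ thus has $O(c^{-n})$ such poles. In the hermitian setting even the exponent $n$ is wrong:

\begin{thmB}
{\it Let $X$ be a compact locally conformally K\"ahler manifold with potential, of dimension $n\geq3$, and let $\omega$ be a hermitian form. Then
\begin{itemize}
\item there is $C>0$ such that, for all small $c>0$, some $\omega$-psh function has at least
$$
C^{-1}\,c^{-(2n-2)}\,|\log c|^{-(n-1)}
$$
logarithmic poles of weight $c$ and is locally bounded elsewhere;
\item there is $\f\in\PSH(X,\omega)$ whose Lelong upper level sets are all finite, and such that
$\sum_{x\in X}\nu(\f,x)^p=+\infty$ for every $0<p<2n-2$.
\end{itemize}}
\end{thmB}

Both theorems are deduced from a criterion on cyclic coverings (Theorem \ref{thm:main}), in which no locally conformally K\"ahler metric appears. The rank condition in this criterion is optimal, as the next result shows.

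\begin{thmC}
{\it Let $F$ be a semiample line bundle on a projective manifold and fix $|\lambda|>1$. Let $X$ be the quotient of the complement of the zero section in $F^{-1}$ by multiplication by $\lambda$. Then $X$ has the bounded mass property if and only if the Iitaka dimension of $F$ is at most $1$.}
\end{thmC}

We finally turn to deformations (see Theorem \ref{thm:def}):

\begin{thmD}
{\it There is a holomorphic family of compact complex threefolds over a connected base, some fibers of which have the bounded mass property while others do not.}
\end{thmD}

\smallskip

We briefly describe the construction. Suppose that a cyclic covering of $X$ carries a holomorphic function $f$ which the deck transformation multiplies by $\lambda$, with $|\lambda|>1$. The hypersurface $D=\{f=1\}$ embeds in $X$. It is not compact, and winds around the divisor $\{f=0\}$. The first $L$ turns of $D$ can support a logarithmic singularity of weight about $1/L$, provided we truncate it. The form $\omega$ allows the truncation level to be concave along $D$. Its slope then increases by a fixed amount at each turn, and is of order $L$ at the core of $D$. If $D$ is strictly pseudoconvex in $m$ directions there, one obtains a mass of order $L^m/L$.

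We do not know whether the exponent $2n-2$ is optimal, nor whether it is openness or closedness that fails in Theorem D. The conjectures of Demailly-P\u{a}un and Boucksom concern closed forms and are not decided by our results.

\medskip

\noindent{\it Comparison with other works.}
The failure of the bounded mass property on the Hopf threefold above is due to Xia-Zhang \cite{XZ26}. Angella-Guedj-Lu \cite{AGL23} have proved that the property passes to submanifolds, so it also fails on any manifold containing this threefold. Such an argument cannot reach any other threefold. Theorem A treats the whole class at once, and its proof does not use \cite{XZ26}.

That many isolated zeros can be hidden close to a hypersurface goes back to the counterexample of Cornalba-Shiffman \cite{CS72} to the transcendental B\'ezout problem. Our task is to achieve this on a compact manifold with a fixed lower bound on the complex Hessian. We use two classical devices, the cut-off of a logarithm and the absorption of a gradient term by a convex function of a quasi-psh function, as they appear throughout Demailly's work \cite{Dem92,Dem12}. The passage to locally conformally K\"ahler manifolds relies on the embedding theorem of Ornea-Verbitsky \cite{OV10,OV16}. The implicitly defined radius in section \ref{sec:def} is borrowed from Gauduchon-Ornea \cite{GO98}.

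\section{Preliminaries}

Throughout, $X$ is a connected compact complex manifold of dimension $n$ and $\omega$ is a hermitian form. We normalize $d^c=\frac{i}{2\pi}(\overline\partial-\partial)$, so that $(dd^c\log|z|)^n$ is the Dirac mass at $0\in\C^n$.

\subsection{Monge-Amp\`ere volumes}

\subsubsection{Quasi-plurisubharmonic functions}

We write $\PSH(X,\omega)$ for the set of quasi-psh functions $\f\not\equiv-\infty$ with $\omega+dd^c\f\geq0$, and $\nu(\f,x)$ for the Lelong number of $\f$ at $x$. We use the following standard facts (see \cite{BT82,BK07,Dem12}):
\begin{itemize}
\item the functions $\f\in\PSH(X,\omega)$ with $\sup_X\f=0$ form a compact subset of $L^1(X)$, and their Lelong numbers are uniformly bounded;
\item if $\Theta$ is a continuous real $(1,1)$-form and $a,b$ are quasi-psh with $dd^ca\geq-\Theta$ and $dd^cb\geq-\Theta$, then $dd^c\max(a,b)\geq-\Theta$;
\item a bounded $\omega$-psh function is a decreasing limit of smooth ones, and the Monge-Amp\`ere measures converge along such a sequence.
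\end{itemize}
By the last item, $v_+(\omega)$ can be computed with smooth functions. If $\omega\leq C\omega'$ then $v_+(\omega)\leq C^nv_+(\omega')$, so the finiteness of $v_+(\omega)$ only depends on $X$.

\subsubsection{Counting poles}

\begin{defi}
We say that $\f$ has a {\it logarithmic pole of weight $c>0$} at $x$ if $\f-c\log|z|$ is bounded near $x$, where $z$ are coordinates centered at $x$.

We let $N_\omega(c)$ be the supremum of the integers $N\geq 0$ for which some $\omega$-psh function has logarithmic poles of weight $c$ at $N$ distinct points, and is locally bounded elsewhere.
\end{defi}

\begin{lemma}\label{lem:poles}
For all $c>0$ one has $c^nN_\omega(c)\leq2^nv_+(\omega)$.
\end{lemma}

\begin{proof}
Let $\f$ be as in the definition, with poles $x_1,\ldots,x_N$. Choose small coordinate balls $B_j$ centered at $x_j$, with disjoint closures, and smooth functions $q_j$ such that $\omega/2\leq dd^cq_j\leq\omega$ near $\overline{B_j}$. The function $\f_t=\max(\f/2,-t)$ is bounded and $\omega/2$-psh. Hence $q_j+\f_t$ is psh and
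$$
(\omega+dd^c\f_t)^n\geq(dd^c(q_j+\f_t))^n\quad\text{in }B_j.
$$
When $t$ is large, $\f_t=\f/2$ near $\partial B_j$. Stokes' theorem and Demailly's comparison theorem for Lelong numbers \cite[Chapter III]{Dem12} then yield
$$
\int_{B_j}(dd^c(q_j+\f_t))^n=\int_{B_j}(dd^c(q_j+\f/2))^n\geq(c/2)^n.
$$
It remains to sum over $j$.
\end{proof}

\subsubsection{Known cases of finiteness}

We include the short proof of the following well-known criteria (see \cite{GL22,AGL23}).

\begin{lemma}\label{lem:finite}
The manifold $X$ has the bounded mass property in each of the following cases:
\begin{enumerate}
\item $n\leq2$;
\item $n=3$ and $dd^c\omega=0$;
\item $dd^c\omega=0$ and $d\omega\wedge d^c\omega=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\f$ be smooth and $\omega$-psh with $\sup_X\f=0$. Stokes' theorem gives
$$
\int_X(\omega+dd^c\f)^n=\int_X\omega^n+\sum_{k=1}^{n-1}\binom nk\int_X\f\,dd^c(\omega^k)\wedge(dd^c\f)^{n-k-1}.
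$$
The term $k=n-1$ is bounded by a multiple of $\|\f\|_{L^1}$. In the first two cases there is no other nonzero term. In the third one $dd^c(\omega^k)=0$ for all $k$.
\end{proof}

\subsection{Cyclic coverings}\label{sec:cyclic}

Let $\pi:Y\rightarrow X$ be an infinite cyclic covering, and let $\gamma$ generate its deck group. A partition of unity provides a smooth function $s:Y\rightarrow\R$ such that
$$
s\circ\gamma=s+1.
$$
It is proper, and unique up to a bounded function. The forms
$$
\tau:=dd^cs\quad\text{and}\quad ds\wedge d^cs
$$
descend to $X$, so they lie between $-C\omega$ and $C\omega$ for some $C>0$. We do not distinguish forms on $X$ from their pull-backs to $Y$. Note also that
\begin{equation}\label{eq:ddcbeta}
d(ds\wedge d^cs)=-ds\wedge\tau\quad\text{and}\quad dd^c(ds\wedge d^cs)=-\tau^2.
\end{equation}

A {\it linear Hopf manifold} is a quotient $H_A=(\C^N\setminus\{0\})/\langle A\rangle$, where all the eigenvalues of $A\in GL_N(\C)$ have modulus larger than $1$.

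A compact complex manifold is {\it locally conformally K\"ahler with potential} if one of its Galois coverings carries a positive smooth strictly psh function which every deck transformation multiplies by a constant. We shall only need the following result of Ornea-Verbitsky \cite{OV10,OV16}.

\begin{theorem}\label{thm:OV}
A compact locally conformally K\"ahler manifold with potential, of dimension at least $3$, admits a holomorphic embedding into a linear Hopf manifold.
\end{theorem}

\section{Functions with many poles}

\subsection{Statement of the criterion}

We fix $\pi:Y\rightarrow X$, $\gamma$ and $s$ as in section \ref{sec:cyclic}, together with an integer $1\leq m\leq n-1$. We assume that we are given
\begin{itemize}
\item[(H1)] a holomorphic function $f$ on $Y$ such that $f\circ\gamma=\lambda f$, with $|\lambda|>1$;
\item[(H2)] a psh function $u$ of class $\mathcal C^2$ on $Y$ such that $|u-s|\leq\mu(|s|)$, where $\mu:\R^+\rightarrow[1,+\infty)$ is nondecreasing and $\mu(t)=o(t)$ at infinity;
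\item[(H3)] holomorphic coordinates $z=(z_1,z')=(z_1,\ldots,z_n)$ centered at a point $y_0\in Y$, with $z_1=f-1$, and a constant $\kappa>0$ such that near $y_0$
$$
dd^cu\geq\kappa\beta,\quad\text{where }\beta:=dd^c(|z_2|^2+\cdots+|z_{m+1}|^2).
$$
\end{itemize}

\begin{theorem}\label{thm:main}
Assume {\rm(H1), (H2)} and {\rm(H3)}. There exists $C>1$ such that for all sufficiently small $c>0$,
$$
N_\omega(c)\geq C^{-1}\,c^{-(n+m-1)}\,\mu(2/c)^{-m}.
$$
\end{theorem}

Combining this with Lemma \ref{lem:poles} we obtain:

\begin{coro}\label{cor:main}
If moreover $m\geq2$ and $\mu(t)=O(\log t)$, then $v_+(\omega)=+\infty$.
\end{coro}

In the rest of this section $L$ is a large parameter and
$$
M:=2\mu(2L).
$$
We take $L$ so large that $M\leq L/4$. The letter $C$ stands for positive constants which do not depend on $L$.

\subsection{A weight along the hypersurface}

Set $\ell=\log|\lambda|$. By (H1) the function
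$$
g:=\log|f|-\ell s
$$
descends to a continuous map $X\rightarrow[-\infty,+\infty)$, which is therefore bounded from above. Where it is finite, $g$ is smooth and $dd^cg=-\ell\tau$.

Fix $0<\delta<1/2$ such that $(1+\delta)/(1-\delta)<|\lambda|$, and consider the tube
$$
U:=\{y\in Y\; : \;|f(y)-1|<\delta\}.
$$
It is disjoint from $\gamma^k(U)$ for $k\neq0$, so $\pi$ maps $U$ biholomorphically onto an open subset of $X$. Since $\ell s=\log|f|-g$, there is a constant $C_0$ such that
\begin{equation}\label{eq:sbelow}
s\geq-C_0\quad\text{on }U.
\end{equation}
We also fix $0<\e<\delta$ such that the polydisc $P:=\{|z_j|<\e,\ 1\leq j\leq n\}$ is relatively compact in $U$ and in the neighborhood of $y_0$ where (H3) holds.

\begin{lemma}\label{lem:weight}
For $L$ large there is a function $W\leq0$ on $U$, locally of class $\mathcal C^{1,1}$, such that
\begin{enumerate}
\item $W=0$ on $\{s\geq L\}$ and $dd^cW\geq-C\omega$ on $U$;
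\item $W\leq-L$ and $dd^cW\geq\kappa\frac LM\beta-C\omega$ on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $U\cap\{s<2L\}$ and set
$$
r:=L-s,\qquad v:=u-s-M/2.
$$
If $2L\geq C_0$ then $|s|\leq2L$ by \eqref{eq:sbelow}, so that $-M\leq v\leq0$ by (H2). Writing $t_+=\max(t,0)$, we infer
\begin{equation}\label{eq:rv}
0\leq r_+-(r+v)_+\leq M.
\end{equation}
We define
$$
W:=\frac{(r+v)_+^2-2r_+^2}{M}.
$$
It follows from \eqref{eq:rv} that $W\leq-r_+^2/M$, and that $W$ vanishes on $\{L\leq s<2L\}$. We extend it by zero to $U$.

As $W$ is locally $\mathcal C^{1,1}$, its Hessian can be computed almost everywhere. Using $dd^c(r+v)=dd^cu-2\tau$ and $dd^cr=-\tau$, we get
\begin{eqnarray*}
dd^c(r+v)_+^2&\geq&2(r+v)_+(dd^cu-2\tau),\\
dd^cr_+^2&\leq&-2r_+\tau+2\,ds\wedge d^cs.
\end{eqnarray*}
Therefore
$$
M\,dd^cW\geq2(r+v)_+\,dd^cu+4\left[r_+-(r+v)_+\right]\tau-4\,ds\wedge d^cs.
$$
Since $M\geq1$, it follows from \eqref{eq:rv} that
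$$
dd^cW\geq\frac{2(r+v)_+}{M}\,dd^cu-C\omega.
$$
This proves (1), because $u$ is psh.

The function $s$ is bounded on $P$ and $M\leq L/4$, so $r\geq r+v\geq L/2$ on $P$ for $L$ large. We deduce that $W\leq-L^2/(4M)\leq-L$ there, and the lower bound on $dd^cW$ in (2) follows from (H3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix a smooth function $\vartheta:\R\rightarrow[0,1]$ which equals $1$ on $(-\infty,1/4]$ and $0$ on $[1/2,+\infty)$. For $x\in\C^k$ we set
$$
h(x):=\vartheta(|x|)\log|x|.
$$
Then $h\leq0$, and there is $C_1>0$ such that $dd^ch\geq-C_1dd^c|x|^2$ for all $1\leq k\leq n$.

\medskip

\noindent{\it Step 1. The transversal singularity.}
Set $G:=h((f-1)/\delta)$ on $U$. This function is nonpositive and vanishes where $|f-1|\geq\delta/2$. It equals $\log|f-1|-\log\delta$ near $\{f=1\}$ and is smooth elsewhere. Since $\log|f|=g+\ell s$, we have on $U$
$$
dd^c|f|^2=4|f|^2\,d\log|f|\wedge d^c\log|f|\leq C(dg\wedge d^cg+ds\wedge d^cs),
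$$
hence
\begin{equation}\label{eq:G}
dd^cG\geq-C(\omega+dg\wedge d^cg).
\end{equation}

\medskip

\noindent{\it Step 2. The tangential singularities.}
Define $a,b>0$ by
$$
a^2=\frac{C_1M}{\kappa L^2}\quad\text{and}\quad b^2=\frac1L.
$$
Both tend to $0$ as $L\rightarrow+\infty$. Let $\Lambda$ be the diagonal endomorphism of $\C^{n-1}$ which divides $z_2,\ldots,z_{m+1}$ by $a$ and the other coordinates by $b$. Using a square grid of step $2a$ or $2b$ in each coordinate, we find points $p_1,\ldots,p_N$ in the polydisc $\{|z_j|\leq\e/2,\ 2\leq j\leq n\}$ such that $|\Lambda(p_i-p_k)|\geq2$ for $i\neq k$, and
\begin{equation}\label{eq:N}
N\geq C^{-1}a^{-2m}b^{-2(n-1-m)}\geq C^{-1}L^{n+m-1}M^{-m}.
\end{equation}
We consider on $P$ the nonpositive function
$$
\rho(z):=\sum_{i=1}^Nh(\Lambda(z'-p_i)).
$$
The terms of this sum have disjoint supports. For $L$ large these are contained in $\{|z_j|\leq3\e/4,\ 2\leq j\leq n\}$. Our choice of $a$ and $b$ yields
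$$
\frac1L\,dd^c\rho\geq-\frac{C_1}{La^2}\,\beta-\frac{C_1}{Lb^2}\,dd^c|z'|^2\geq-\kappa\frac LM\beta-C\omega,
$$
so Lemma \ref{lem:weight} ensures that
\begin{equation}\label{eq:Wrho}
dd^c(W+\rho/L)\geq-C\omega\quad\text{on }P.
\end{equation}

\medskip

\noindent{\it Step 3. Gluing.}
We set
$$
\p:=\begin{cases}
\max(G/L,\ W+\rho/L)&\text{on }P,\\
\max(G/L,\ W)&\text{on }U\setminus P.
\end{cases}
$$
We claim that the two expressions agree on $P$ outside the compact set
$$
\{|z_1|\leq\e/2\}\cap\{|z_j|\leq3\e/4,\ 2\leq j\leq n\}.
$$
Indeed $\rho=0$ if $|z_j|>3\e/4$ for some $j\geq2$. If $|z_1|>\e/2$ then $G\geq-C$, so that for $L$ large
$$
G/L\geq-1\geq W\geq W+\rho/L,
$$
and both expressions equal $G/L$. It thus follows from \eqref{eq:G}, \eqref{eq:Wrho} and Lemma \ref{lem:weight} that $\p$ is quasi-psh on $U$, with
\begin{equation}\label{eq:psi}
dd^c\p\geq-C_2\left(\omega+\frac1L\,dg\wedge d^cg\right)
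\end{equation}
for some constant $C_2$ independent of $L$.

The function $\p$ is a maximum of two nonpositive functions, hence it vanishes as soon as one of them does. We may assume that $s<L$ on $P$. The support of $\p$ is then contained in
$$
K:=\{|f-1|\leq\delta/2\}\cap\{s\leq L\}.
$$
This is a compact subset of $U$, by \eqref{eq:sbelow} and the properness of $s$. We identify $U$ with $\pi(U)$ and extend $\p$ by zero to $X$.

The functions $G/L$ and $W+\rho/L$ are simultaneously infinite only at the points $x_i=(0,p_i)\in P$, and $W$ is continuous. Thus $\p$ is locally bounded on $X\setminus\{x_1,\ldots,x_N\}$, while near $x_i$
$$
\p=\frac1L\max(\log|z_1|,\log|z'-p_i|)+O(1).
$$
In other words $\p$ has a logarithmic pole of weight $1/L$ at each $x_i$.

\medskip

\noindent{\it Step 4. Absorbing the gradient term.}
On $K$ we have $g\geq-\log2-\ell L$, so $K$ is contained in the open set
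$$
\Omega:=\{x\in X\; : \;g(x)>-(\ell+1)L\}.
$$
Consider
$$
\chi:=\frac1L\left(g+(\ell+1)L\right)_+^2.
$$
It vanishes near $\{g=-\infty\}$, hence it is of class $\mathcal C^{1,1}$ on $X$. On $\Omega$ we compute
$$
dd^c\chi=\frac2L\,dg\wedge d^cg-\frac{2\ell}{L}\left(g+(\ell+1)L\right)\tau.
$$
The coefficient of $\tau$ is bounded independently of $L$, because $g$ is bounded from above. Thus
$$
dd^c\chi\geq-C\omega\ \text{ on }X,\qquad dd^c\chi\geq\frac2L\,dg\wedge d^cg-C\omega\ \text{ on }\Omega.
$$
Now \eqref{eq:psi} holds on the whole of $\Omega$, and $\p=0$ on $X\setminus K$. These two open sets cover $X$, so there is $C_3\geq1$, independent of $L$, such that
$$
dd^c(\p+C_2\chi)\geq-C_3\,\omega\quad\text{on }X.
$$

\medskip

\noindent{\it Conclusion.}
The function $(\p+C_2\chi)/C_3$ is $\omega$-psh. It has $N$ logarithmic poles of weight $1/(C_3L)$ and is locally bounded elsewhere. Given $c>0$ small, we choose $L=1/(C_3c)$. Then $M\leq2\mu(2/c)$, and \eqref{eq:N} is the required lower bound. \qed

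\section{Geometric applications}

\subsection{Submanifolds of Hopf manifolds}

Theorem A and the first part of Theorem B follow from Lemma \ref{lem:finite}, Theorem \ref{thm:OV} and the next result.

\begin{theorem}\label{thm:hopf}
Let $X$ be a connected compact submanifold of dimension $n\geq2$ of a linear Hopf manifold $H_A$. There is $C>0$ such that for all small $c>0$,
$$
N_\omega(c)\geq C^{-1}\,c^{-(2n-2)}\,|\log c|^{-(n-1)}.
$$
The logarithmic factor can be removed if $A$ is diagonalizable. In particular $v_+(\omega)=+\infty$ if $n\geq3$.
\end{theorem}

\begin{proof}
We check the assumptions of Theorem \ref{thm:main} with $m=n-1$.

\smallskip

\noindent{\it The covering.}
Let $Y$ be a connected component of the preimage of $X$ in $\C^N\setminus\{0\}$. Its stabilizer in $\langle A\rangle$ is nontrivial, since $\C^N$ has no compact submanifold of positive dimension. Replacing $A$ by a positive power, we can assume that $X=Y/\langle A\rangle$, and we set $\gamma=A$. Replacing $\C^N$ by the linear span of $Y$, we can also assume that no nonzero linear form vanishes on $Y$.

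Choose a Jordan basis $w_1,\ldots,w_N$ for the action of $A$ on linear forms. Each $w_i$ lies in the generalized eigenspace of an eigenvalue $\lambda_i$, and we can arrange that $w_1\circ A=\lambda_1w_1$. Set $l_i=\log|\lambda_i|>0$. The function $w_1$ is not constant on $Y$, so there is $y_0\in Y$ where $dw_1|_Y\neq0$ and $w_i\neq0$ for all $i$. Then $f:=w_1/w_1(y_0)$ satisfies (H1).

\smallskip

\noindent{\it The plurisubharmonic function.}
Fix $q\geq3\max_il_i$ and set
$$
u:=\frac1q\log\sum_{i=1}^N|w_i|^{q/l_i}.
$$
This function is psh and of class $\mathcal C^2$ on $\C^N\setminus\{0\}$. Let $w_{(\lambda)}$ denote the vector of the coordinates attached to an eigenvalue $\lambda$. Then
$$
u=\max_\lambda\frac{\log|w_{(\lambda)}|}{\log|\lambda|}+O(1).
$$
The powers of a unipotent matrix and of its inverse grow polynomially. Hence, uniformly in $y$ and in $k\in\Z$,
$$
\log|w_{(\lambda)}(A^ky)|=\log|w_{(\lambda)}(y)|+k\log|\lambda|+O(\log(2+|k|)).
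$$
We let $y$ vary in a compact subset of $Y$ whose translates cover $Y$, and obtain
$$
u(A^ky)=k+O(\log(2+|k|)),\qquad s(A^ky)=k+O(1).
$$
Thus (H2) holds with $\mu(t)=C\log(2+t)$. If $A$ is diagonalizable there is no logarithmic term, and $\mu$ can be taken constant.

\smallskip

\noindent{\it Positivity near $y_0$.}
In a neighborhood of $y_0$ in $\C^N$ we choose branches of the functions
$$
\zeta_i:=w_i^{\,q/(2l_i)}\,w_1^{-q/(2l_1)},\qquad2\leq i\leq N.
$$
Together with $w_1$ they form a system of local coordinates, and
$$
u=\frac1{l_1}\log|w_1|+\frac1q\log(1+|\zeta|^2).
$$
Therefore $dd^cu\geq\kappa\,dd^c|\zeta|^2$ near $y_0$, for some $\kappa>0$. Since $dw_1|_Y\neq0$ at $y_0$, we can select $n-1$ of the functions $\zeta_i-\zeta_i(y_0)$ which complete $z_1=f-1$ into a system of coordinates on $Y$. This proves (H3) with $m=n-1$.

The conclusion follows from Theorem \ref{thm:main} and Corollary \ref{cor:main}.
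\end{proof}

\subsection{Failure of the self-intersection inequality}

We now prove the second part of Theorem B.

\begin{theorem}
Let $X$ be a connected compact submanifold of dimension $n\geq2$ of a linear Hopf manifold. There is $\f\in\PSH(X,\omega)$ such that
\begin{itemize}
\item the set $\{x\in X\; : \;\nu(\f,x)\geq c\}$ is finite for every $c>0$;
\item $\sum_{x\in X}\nu(\f,x)^p=+\infty$ for every $0<p<2n-2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:hopf}, for all $j\geq j_0\geq2$ we can find $\f_j\in\PSH(X,\omega)$ with $\sup_X\f_j=0$, which has logarithmic poles of weight $2^{-j}$ on a finite set $S_j$, is locally bounded elsewhere, and satisfies
$$
\#S_j\geq C^{-1}2^{j(2n-2)}j^{-(n-1)}.
$$
Set $\f:=\sum_{j\geq j_0}j^{-2}\f_j$. The coefficients add up to less than $1$ and the $\f_j$ are bounded in $L^1(X)$, so $\f\in\PSH(X,\omega)$.

The tail $\sum_{j>J}j^{-2}\f_j$ is $\omega/J$-psh, hence its Lelong numbers are at most $C/J$. Thus $\nu(\f,x)\leq C/J$ outside the finite set $\bigcup_{j\leq J}S_j$, which proves the first claim.

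On the other hand $\f\leq j^{-2}\f_j$, so $\nu(\f,x)\geq j^{-2}2^{-j}$ for $x\in S_j$. We infer that for all $j\geq j_0$,
$$
\sum_{x\in X}\nu(\f,x)^p\geq C^{-1}2^{j(2n-2-p)}j^{-(n-1)-2p}.
$$
The right hand side tends to $+\infty$ when $p<2n-2$.
\end{proof}

\subsection{Elliptic bundles}

In this section $F$ is a semiample line bundle on a projective manifold $B$ of dimension $n-1$, and $m$ is its Iitaka dimension. We let $Y$ be the complement of the zero section in $F^{-1}$, $\gamma$ the multiplication by $\lambda$, and $X=Y/\langle\gamma\rangle$. The following result contains Theorem C.

\begin{theorem}
If $m\leq1$ then $X$ has the bounded mass property. If $m\geq2$ then $N_\omega(c)\geq C^{-1}c^{-(n+m-1)}$ for small $c$, and $v_+(\omega)=+\infty$.
\end{theorem}

\begin{proof}
Fix $k\geq1$ such that $F^k$ is globally generated and the associated map $\Phi:B\rightarrow\PP^d$ has generic rank $m$. We view a basis $\sigma_0,\ldots,\sigma_d$ of $H^0(B,F^k)$ as a family of holomorphic functions on $Y$, homogeneous of degree $k$ on the fibers. We can then take
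$$
s=\frac{1}{2k\log|\lambda|}\log\sum_i|\sigma_i|^2,
$$
so that $\tau=dd^cs$ is a positive multiple of the pull-back of the Fubini-Study form by $\Phi$.

\smallskip

{\it Assume first that $m\leq1$.} Then $\tau^2=0$. If $\omega_B$ is a K\"ahler form on $B$, the form $\omega=\omega_B+ds\wedge d^cs$ is hermitian on $X$. It follows from \eqref{eq:ddcbeta} that $dd^c\omega=0$ and that $d\omega\wedge d^c\omega=0$, the latter form being divisible by $\tau^2$. We conclude by Lemma \ref{lem:finite}.

\smallskip

{\it Assume now that $m\geq2$.} Conditions (H1) and (H2) hold with $f=\sigma_0$, $u=s$ and $\mu=1$. Pick $y_0$ with $f(y_0)=1$, above a point of $B$ where $\Phi$ has rank $m$. We choose coordinates $z_2,\ldots,z_n$ on $B$ centered at this point, such that $z_2,\ldots,z_{m+1}$ are pulled back by $\Phi$ from local holomorphic functions on $\PP^d$. The differential of $f$ along the fiber through $y_0$ does not vanish, so $(f-1,z_2,\ldots,z_n)$ are coordinates on $Y$, and $\beta\leq C\tau$ near $y_0$. Thus (H3) holds, and we apply Theorem \ref{thm:main} and Corollary \ref{cor:main}.
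\end{proof}

\subsection{Deformations}\label{sec:def}

Given a rank two vector bundle $E$ on $\PP^1$, we write $E^\times$ for the complement of its zero section. Set $E_0=\OO(-3)\oplus\OO(1)$, and denote by $(z_1,z_2)$ the two components of a vector of $E_0$. For $|\lambda_1|,|\lambda_2|>1$ we consider the compact threefold
$$
X(\lambda_1,\lambda_2):=E_0^\times\big/\langle(z_1,z_2)\mapsto(\lambda_1z_1,\lambda_2z_2)\rangle.
$$
These form a holomorphic family over a connected base.

The surjection $\OO(-1)^{\oplus2}\rightarrow\OO(1)$ defined by two quadratic forms without common zero has kernel $\OO(-3)$. Multiplying the class of this extension by $t\in\C$, we get a holomorphic family of bundles $E_t$, which is equal to $E_0$ at $t=0$ and satisfies $E_t\simeq\OO(-1)^{\oplus2}$ for $t\neq0$. Dividing by the homothety of ratio $e$ yields a second holomorphic family
$$
X_t:=E_t^\times/\langle e\rangle,\qquad\text{with }X_0=X(e,e).
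$$

\begin{theorem}\label{thm:def}
The threefold $X(e^3,e)$ has the bounded mass property, while $X_t$ does not if $t\neq0$.
\end{theorem}

Theorem D follows. If $X_0$ has the bounded mass property we take the family $(X_t)$, and otherwise we take the family $(X(\lambda_1,\lambda_2))$.

\begin{proof}
For $t\neq0$, the manifold $E_t^\times$ is isomorphic to the set of $2\times2$ matrices of rank one, compatibly with homotheties. Thus $X_t$ is a three-dimensional submanifold of $(\C^4\setminus\{0\})/\langle e\rangle$, and Theorem \ref{thm:hopf} applies.

By Lemma \ref{lem:finite}, it remains to construct a hermitian form $\omega$ on $X=X(e^3,e)$ such that $dd^c\omega=0$.

\smallskip

\noindent{\it The radial function.}
Let $\alpha$ be the Fubini-Study form of $\PP^1$, of mass one. We endow $\OO(-3)$ and $\OO(1)$ with the induced metrics. On the open set $V=\{z_1z_2\neq0\}$, the functions
$$
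\xi_1:=\tfrac13\log|z_1|,\qquad\xi_2:=\log|z_2|
$$
satisfy $dd^c\xi_1=\alpha$ and $dd^c\xi_2=-\alpha$. The equation
$$
|z_1|^2e^{-6s}+|z_2|^2e^{-2s}=1
$$
defines a smooth function $s$ on $E_0^\times$, which the deck transformation increases by $1$. Hence $p:=|z_1|^2e^{-6s}$ is a smooth function from $X$ to $[0,1]$. On $V$ we have
$$
x:=\xi_1-\xi_2=\tfrac16\log p-\tfrac12\log(1-p),\qquad\frac{dx}{dp}=\frac{1+2p}{6p(1-p)}>0.
$$
We can thus regard $p$ as a function of $x$, and write $s=\xi_2+S(x)$ with
$$
S(x)=-\tfrac12\log(1-p),\qquad S'(x)=\frac{3p}{1+2p},\qquad S''(x)>0.
$$
Since $dd^cx=2\alpha$ and $\alpha^2=0$, we obtain on $V$
\begin{equation}\label{eq:tau}
\tau=S''\,dx\wedge d^cx+(2S'-1)\,\alpha,\qquad\tau^2=2S''(2S'-1)\,dx\wedge d^cx\wedge\alpha.
\end{equation}

\smallskip

\noindent{\it Correcting the torsion.}
The function $R:=-\frac12\log(1+2p)$ is smooth on $X$. As a function of $x$ it satisfies
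$$
R'=-\frac{6p(1-p)}{(1+2p)^2}=2S'(S'-1),\qquad\text{hence}\qquad R''=2S''(2S'-1).
$$
Therefore $dd^c(R\alpha)=R''\,dx\wedge d^cx\wedge\alpha=\tau^2$ on $V$, and on $X$ by continuity. It follows from \eqref{eq:ddcbeta} that for any constant $T$, the form
$$
\omega:=ds\wedge d^cs+\tau+(R+T)\,\alpha
$$
satisfies $dd^c\omega=0$.

\smallskip

\noindent{\it Positivity.}
The form $\omega$ is positive for $T$ large as soon as $ds\wedge d^cs+\tau$ is positive along the fibers of $X\rightarrow\PP^1$. We check this on a fixed fiber.

On $V$ it follows from \eqref{eq:tau}, because $S''>0$ and the forms $\partial x$ and $\partial s=\partial\xi_2+S'\partial x$ are linearly independent. At a point where $z_1=0$, the identity $s=\xi_2-\frac12\log(1-p)$ gives
$$
ds=d\xi_2\quad\text{and}\quad\tau=\tfrac12e^{-6s}\,dd^c|z_1|^2.
$$
At a point where $z_2=0$, the identity $s=\xi_1-\frac16\log p$, with $p=1-|z_2|^2e^{-2s}$, gives
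$$
ds=d\xi_1\quad\text{and}\quad\tau=\tfrac16e^{-2s}\,dd^c|z_2|^2.
$$
In both cases $ds\wedge d^cs+\tau$ is positive definite, which completes the proof.
\end{proof}

\end{document}
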